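# How Much Mispricing Can Be Established? Tests, Trades and Sharp Limits in Conditional Factor Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Arbitrage pricing theory bounds the size of pricing errors. We determine when such a bound can be rejected in models with latent factors and firm characteristics, allowing the errors to change over time in any predictable way. Our main theorem turns an arbitrary valid test into a real-time, factor-neutral trading strategy. When the test rejects, the strategy earns nearly the rejected Sharpe ratio or more, apart from an error probability that does not depend on the dimensions of the panel. For given betas, a consistent test therefore exists if and only if a consistent out-of-sample $t$-test exists. We compute the resulting boundary for general families of persistent pricing errors. We also find its sharp constant for the inside and outside alphas of Choi and Yuan (2025), with latent betas and proportionally many characteristics, and give a closed-form test that attains it. A squared Sharpe ratio $a$ spread over $\gamma T$ parameters can be established from $T$ periods only up to $a-\gamma\log(1+a/\gamma)$.

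## 1 Introduction

The arbitrage pricing theory (APT) of Ross (1976) and Chamberlain and Rothschild (1983) does not say that pricing errors vanish. It says that their sum of squares is bounded, or equivalently that factor-neutral portfolios have bounded Sharpe ratios. As Shanken (1982) stressed, rejecting exact pricing does not reject the theory. One has to name a bound and show that the data exceed it (see also MacKinlay, 1995).

Most of the econometric literature tests exact pricing. This is true of Gibbons et al. (1989) and of their high-dimensional successors (Pesaran and Yamagata, 2024; Feng et al., 2026; Liu et al., 2026). Conditional models let betas and alphas move with firm characteristics (Kelly et al., 2019; Kim et al., 2021; Zhang, 2024). In this line, Choi and Yuan (2025) develop inference for an *inside alpha*, spanned by the characteristics, and an *outside alpha*, orthogonal to them. They find both to be significant in U.S. stocks.

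A second literature asks what investors can earn. Da et al. (2024) show that an arbitrageur who has to learn many small alphas obtains a fraction of the true Sharpe ratio. Martin and Nagel (2022) show that investor learning can produce in-sample predictability with no out-of-sample counterpart. The econometrician appears to be better placed, since a norm is easier to estimate than a direction. Indeed, Da et al. estimate the infeasible Sharpe ratio, and Chen et al. (2025) give lower confidence bounds on predictability that far exceed out-of-sample performance.

These procedures for measuring mispricing assume that alphas do not respond to past idiosyncratic shocks. Nothing in the APT requires this, and underreaction or reversal violates it. We ask what can be learned about the size of pricing errors once the assumption is dropped. Our contributions are as follows.

**Tests are trades.** Every valid test of an APT bound is matched by the $t$-statistic of a single trading strategy, simultaneously over a whole family of alternatives (Theorem 4.1). The result holds in finite samples and its error bound is dimension-free. It applies even if the test is only required to be valid under Gaussian noise of known variance. With continuous trading the correspondence is exact (Theorem 4.5).

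**A general boundary.** For given betas, the squared Sharpe ratio that can be established is the true one minus $2/T$ times the information that the sample carries about the alphas, under the least favorable prior (Theorem 4.3).

**Latent factors.** For inside and outside alphas with unknown loadings and time-varying characteristics, we find the boundary with its sharp constant (Theorem 4.4). The test that attains it needs no variance estimate. It is valid for all factor strengths and under conditionally heteroskedastic, cross-correlated noise.

Several ideas used here come from elsewhere. Tests of martingale hypotheses are known to be dominated by bets (Ramdas et al., 2020; see also Rakhlin and Sridharan, 2017). In discrete time a general bet has a nonlinear payoff, whereas we need portfolios, and our Gaussian null is not closed under mixtures. We bridge this gap with the innovations representation (Kailath, 1968) and a version of an entropy bound of Reeves and Pfister (2025). Our use of the minimax theorem follows Sandroni (2003). Hansen and Timmermann (2015) relate particular in-sample and out-of-sample statistics in fixed dimension, and Kania et al. (2025) study tests of bounds on nonrandom means.

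Section 2 sets up the model and Section 3 describes the test. Section 4 contains the theory, Section 5 evaluates it at the dimensions of U.S. stock data, and Section 6 concludes. Proofs are in the Appendix.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $s_K(\cdot)$ for the $K$-th singular value. Spaces of matrices carry the Frobenius inner product. $P_U$ is the projection on a subspace or column space $U$, and $P_U^\perp=I-P_U$. The vector $e_t$ is a coordinate vector and $\mathbf 1$ is the vector of ones in $\mathbb R^T$. $\Phi$ is the standard normal distribution function, $z_\delta=\Phi^{-1}(1-\delta)$, and KL is relative entropy.

## 2 Modeling Unrestricted Mispricing

### 2.1 The Conditional Model and the APT Bound

Let $R_t\in\mathbb R^N$ be the excess returns over period $t$. Let $X_t$ be the $N\times L$ matrix of characteristics known at the start of that period. With $1\le K<L<N$, suppose that
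$$
R_t=\alpha_t+B_tf_t+E_t,\qquad B_t=X_t\Gamma,\qquad \alpha_t^\top B_t=0,\qquad t=1,\dots,T, \tag{2.1}
$$
where $f_t\in\mathbb R^K$. The data are $(X_t,R_t)_{t\le T}$. The inside and outside alphas are $P_{X_t}\alpha_t$ and $P_{X_t}^\perp\alpha_t$.

An *environment* consists of $\Gamma$ and the law of $(X_t,f_t)_{t\le T}$, which may be a point mass. Characteristics and factors are exogenous. Accordingly, $\mathcal F_t$ is generated by all of them together with $R_1,\dots,R_t$. The pricing error $\alpha_t$ may be any $\mathcal F_{t-1}$-measurable vector. The null hypothesis is that, on every path,
$$
\frac1T\sum_{t=1}^T\|\alpha_t\|^2\le c^2. \tag{2.2}
$$
We use two versions of it.

- Under $\mathcal H(c)$, (2.2) holds and $E_t\mid\mathcal F_{t-1}\sim\mathcal N(0,I_N)$. Then $\|\alpha_t\|$ is the largest conditional Sharpe ratio of a factor-neutral portfolio.
- Under $\mathcal H_\sigma(c)$, with $\sigma\ge1$, (2.2) holds and $\mathbb E[e^{v^\top E_t}\mid\mathcal F_{t-1}]\le e^{\sigma^2\|v\|^2/2}$ for all $v$.

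The first null is contained in the second. Tests may be randomized. A sequence of tests is *consistent* if its size and its largest type II error both tend to zero.

### 2.2 Strategies and Alternatives

A *strategy* is a sequence of portfolios $w_t$ such that
$$
w_t^\top B_t=0,\qquad \sum_{t=1}^T\|w_t\|^2=1 .
$$
Each $w_t$ is a function of $X_1,\dots,X_t$, of $R_1,\dots,R_{t-1}$, and of an independent random draw made before trading. The rule may depend on the environment. In particular, the trader knows the betas, as in Da et al. (2024).

The gain of the strategy is $G(w)=\sum_tw_t^\top R_t$. Under Gaussian noise $\sum_tw_t^\top E_t$ is standard normal, because $\exp(s\sum_t w_t^\top E_t-s^2/2)$ has mean one for every $s$. Thus $G(w)$ is an out-of-sample $t$-statistic and $G(w)/\sqrt T$ is a realized Sharpe ratio. By the Cauchy–Schwarz inequality,
$$
\text{reject if }\ G(w)>c\sqrt T+z_\delta \tag{2.3}
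$$
is a level $\delta$ test of $\mathcal H(c)$.

As alternatives we take the laws $\mathbb P_\theta$ with Gaussian noise and
$$
\alpha_t=Z_t\theta,\qquad \theta\in\Theta,\qquad \|Z_t\|\le1,\qquad Z_t^\top B_t=0. \tag{2.4}
$$
Here $\Theta$ is any compact subset of a Euclidean space of any dimension. The matrix $Z_t$ is a function of $X_1,\dots,X_t,R_1,\dots,R_{t-1}$. The family is *$\rho$-persistent*, for $\rho>0$, if $\|\theta\|\le\rho$ on $\Theta$. Examples are constant firm-level alphas, dense or sparse, and alphas that are linear in any number of features of the characteristics.

### 2.3 Comparison with Choi and Yuan (2025)

Let $O_t$ be an $N\times(N-L)$ orthonormal basis of the orthogonal complement of $X_t$, chosen as a function of $X_t$. Without its one-period shocks, the model of Choi and Yuan can be written as
$$
R_t=O_t\zeta+X_t\eta+X_t\Gamma g_t+E_t. \tag{2.5}
$$
Its inside alpha is $P_{B_t}^\perp X_t\eta$, and $g_t$ is a shifted version of $f_t$. Our $\zeta$ is $\sqrt N$ times theirs. The case $\zeta=0$ is the model of Kelly et al. (2019). If $\|X_t\|/\sqrt N$, $\sqrt N\|\eta\|$ and $\|\zeta\|$ are bounded, (2.5) is a persistent family. We keep it as the alternative and widen the null.

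A simple example shows why the width of the null matters. Ignore factors, let $N/T\to\gamma$, and draw a constant alpha from $\mathcal N(0,aI_N/N)$, so that $\|\alpha\|^2\approx a$. By Bayes' rule, exactly the same law of returns arises from the momentum model
$$
\alpha_t=\frac{a}{N+a(t-1)}\sum_{s<t}R_s,
$$
with Gaussian noise of variance $1+O(1/N)$ (compare Conrad and Kaul, 1998). In the second description, the average of $\|\alpha_t\|^2$ tends only to
$$
\psi(a,\gamma)=a-\gamma\log(1+a/\gamma). \tag{2.6}
$$
We set $\psi(a,0)=a$ and $\psi(a,\infty)=0$. Section 4 shows that this obstruction is general, that it survives exact knowledge of the noise law, and that for given betas it is the only one.

## 3 Testing with Latent Factors

### 3.1 A Penalized Measure of Fit

Let $R=[R_1,\dots,R_T]$ and let $\mathcal U\subset\mathbb R^{N\times T}$ be a subspace of dimension $d$. Choose an isometry $J:\theta\mapsto[J_1\theta,\dots,J_T\theta]$ from $\mathbb R^d$ onto $\mathcal U$. Its adjoint is $J^*R=\sum_tJ_t^\top R_t$. For $\lambda>0$ define
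$$
W_\lambda(\mathcal U)=\frac{\|J^*R\|^2}{1+\lambda}-\sum_{t=1}^TR_t^\top J_t\Lambda_t^{-1}J_t^\top R_t,\qquad \Lambda_t=\lambda I_d+\sum_{s\le t}J_s^\top J_s. \tag{3.1}
$$
This does not depend on the choice of $J$. The first term is an in-sample fit. The penalty turns it into a lower bound on the mean–variance payoff of a recursive ridge forecast (Lemma A.3).

### 3.2 Outside and Inside Alpha

For the outside alpha we use $\mathcal U_O=\{[O_1\zeta,\dots,O_T\zeta]:\zeta\in\mathbb R^{N-L}\}$, with $J_t=O_t/\sqrt T$.

For the inside alpha, put $\tilde X_t=X_t/\sqrt N$ and define
$$
\mathcal XM=[\tilde X_1Me_1,\dots,\tilde X_TMe_T],\qquad M\in\mathbb R^{L\times T}.
$$
The left inverse $\mathcal X^+=(\mathcal X^*\mathcal X)^{-1}\mathcal X^*$ runs one cross-sectional regression per period. The factor component of $R$ is $\mathcal XS$ for a matrix $S$ of rank at most $K$.

Let $S$ have rank $K$, column space $U$ and row space $V$, and let $V^+=V+\mathbb R\mathbf 1$. Define
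$$
\mathcal T_S=\{M:P_U^\perp MP_V^\perp=0\},\qquad \mathcal T_S^+=\{M:P_U^\perp MP_{V^+}^\perp=0\}.
$$
The space $\mathcal T_S$ consists of the first-order changes in factors and loadings, and $\mathcal T_S^+$ adds an inside alpha. Let $\mathcal U_S$ be the orthogonal complement of $\mathcal X\mathcal T_S$ in $\mathcal X\mathcal T_S^+$, and let $\Pi_S$ be the projection on it. If $\mathbf 1\notin V$, its dimension is $L-K$.

We call $S$ *$(\epsilon,\nu)$-regular* if it has rank $K$ and
$$
s_K(S)\ge\sqrt T/\epsilon,\qquad \max_t\|P_Ve_t\|\le\epsilon,\qquad \|P_V^\perp\mathbf 1\|^2\ge\nu T.
$$
These conditions say that the factors stand out from the noise, that no single date dominates them, and that their sample Sharpe ratio is bounded.

### 3.3 Testing Procedure

**Algorithm 1.** The inputs are the data, $K$, penalties $\lambda_I,\lambda_O$, screening constants $\epsilon_T,\nu$, and a threshold $\tau>c^2$.

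1. Compute $\hat S$, the best rank-$K$ approximation of $\mathcal X^+R$.
2. If $\hat S$ is $(\sqrt{\epsilon_T},\nu/2)$-regular, set $W_I=W_{\lambda_I}(\mathcal U_{\hat S})$. Otherwise set $W_I=0$.
3. Set $W_O=W_{\lambda_O}(\mathcal U_O)$.
4. Reject if $W_I+W_O>\tau T$.

The procedure uses one singular value decomposition and linear regressions.

## 4 Inference and Its Limits

### 4.1 Tests and Trades

The rule (2.3) turns a trade into a test. Our main result is the converse.

**Theorem 4.1 (Every Valid Test Is a Trade).** *Fix an environment, a family (2.4), a level $\delta\in(0,1/2)$ and a test $\phi$.*

*(a) Suppose that $\phi$ has level $\delta$ on $\mathcal H(c)$, where $c\ge0$, and that the family is $\rho$-persistent. For each $x\in(0,z_\delta)$ there is a strategy $w$ such that, for all $\theta\in\Theta$,*
$$
\mathbb P_\theta\big(\phi\text{ rejects and }G(w)\le c\sqrt T+z_\delta-2x\big)\le\min\Big\{\frac{2+\rho^2}{x^2},\ 2\Phi(-x)+\rho\Big\}.
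$$

*(b) Suppose that $\phi$ has level $\delta$ on $\mathcal H_\sigma(c)$, where $c>0$, and that $\|Z_t\theta\|^2\le\sigma^2-1$ for all $t$, $\theta$ and paths. For each $x>0$ there is a strategy $w$ such that, for all $\theta\in\Theta$,*
$$
\mathbb P_\theta\big(\phi\text{ rejects and }G(w)\le c\sqrt T-x\big)\le\delta+2e^{-x^2/(2\sigma^2)}.
$$

The test may use the whole sample in any way. The strategy uses only the past and does not depend on $\theta$. The error bounds do not involve $N$, $L$, $K$, $T$, the dimension of $\Theta$, or the strength of the factors.

Part (b) needs no persistence, so it covers transitory alphas. A test designed for latent betas is valid in each environment separately, so both parts apply to it.

**Corollary 4.2 (In-Sample and Out-of-Sample Boundaries Agree).** *Consider any sequence of environments, bounds $c\ge0$ and $\rho$-persistent families, with $\rho$ fixed. A consistent test of $\mathcal H(c)$ in these environments exists if and only if there are strategies with $G(w)-c\sqrt T\to\infty$ in probability, uniformly on $\Theta$.*

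The case $c=0$ is included. Whatever a sum test, a max test or any other in-sample test detects consistently in such a family, an out-of-sample $t$-test detects as well.

For a prior $\pi$ on $\Theta$, let $I_\pi$ be the mutual information between $\theta$ and $R$.

**Theorem 4.3 (General Boundary).** *Let the environment and the $Z_t$ be nonrandom, and let the family be $\rho$-persistent. Define $c_*\ge0$ by*
$$
c_*^2=\min_\pi\Big\{\int\frac1T\sum_t\|Z_t\theta\|^2\,d\pi(\theta)-\frac2TI_\pi\Big\}.
$$
*Let $T\to\infty$ with $\rho$ and $c>0$ fixed. A consistent test of $\mathcal H(c)$ in these environments exists if $\liminf c_*>c$. None exists if $\limsup c_*<c$.*

If every alternative has average squared Sharpe ratio $a$, then $c_*^2$ is $a$ minus $2/T$ times the Shannon capacity $\max_\pi I_\pi$. For a list of $M$ candidate anomalies this gives $c_*^2\ge a-2(\log M)/T$.

### 4.2 The Sharp Boundary with Latent Factors

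We now treat $\Gamma$ and the factors as unknown, and condition on characteristics and factors.

**Assumption 4.1 (Characteristics and Dimensions).** The eigenvalues of every $X_t^\top X_t/N$ lie in $[1/\kappa,\kappa]$. The numbers $K$ and $\kappa$ are fixed. Moreover $T,L,N-L\to\infty$ with
$$
L/T\to\gamma_I\in[0,\infty),\qquad (N-L)/T\to\gamma_O\in[0,\infty].
$$

No stationarity of $X_t$ is assumed. In (2.5), write $S=\sqrt N\,\Gamma[g_1,\dots,g_T]$ and $h=\sqrt N\eta$, and define
$$
\rho_I^2=\frac1T\|\Pi_S\mathcal X(h\mathbf 1^\top)\|_F^2=\min_{D\in\mathbb R^{L\times K}}\frac1T\sum_t\|P_{B_t}^\perp X_t(\eta-Dg_t)\|^2.
$$
This is the part of the inside alpha that a change in $\Gamma$ cannot absorb. The adjustment is needed because the null allows $\alpha_t$ to covary with the factors. If $X_t^\top X_t$ is constant, $\rho_I^2$ is the squared inside alpha divided by one plus the squared sample Sharpe ratio of $g_t$, the correction factor of Shanken (1992).

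**Assumption 4.2 (Alternative).** Fix $a_I,a_O\ge0$, $\nu\in(0,1)$ and $\bar C^2>\kappa a_I+a_O$. Let $\epsilon_T\to0$ with $\epsilon_T\sqrt T\to\infty$. The class $\mathcal A$ consists of the laws (2.5) with standard Gaussian noise for which

- $S$ is $(\epsilon_T,\nu)$-regular;
- $\|h\|\le\bar C$ and $\|\zeta\|\le\bar C$;
- $\rho_I^2\ge a_I$ and $\|\zeta\|^2\ge a_O$.

In the next theorem the size is the supremum over all $\Gamma$ and all factor paths. No regularity is imposed under the null.

**Theorem 4.4 (Sharp Boundary for Inside and Outside Alpha).** *Under Assumptions 4.1 and 4.2, fix $c\ge0$ and let*
$$
\Psi=\psi(a_I,\gamma_I)+\psi(a_O,\gamma_O).
$$

*(a) If $\Psi>c^2$, then Algorithm 1 with any $\tau\in(c^2,\Psi)$ is consistent for $\mathcal H_\sigma(c)$ against $\mathcal A$, for every fixed $\sigma\geq 1$. For $j\in\{I,O\}$, the statistic $W_j$ is omitted if $\psi(a_j,\gamma_j)=0$. Otherwise $\lambda_j=\gamma_j/a_j$, or a sufficiently small positive constant if $\gamma_j=0$.*

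*(b) If $\Psi<c^2$, then any tests whose size on $\mathcal H(c)$ tends to zero have minimal power on $\mathcal A$ tending to zero. For each $\sigma>1$, the minimal power of any test is at most its size on $\mathcal H_\sigma(c)$ plus $o(1)$.*

The boundary is thus the same whether the noise is known to be standard Gaussian or is only a sub-Gaussian martingale difference. Part (b) is proved with strong factors, so it is not a weak-factor effect.

The gap between $\Psi$ and $a_I+a_O$ comes from feedback. Suppose the null contained only nonrandom $\alpha_t$ and Gaussian noise, and $\gamma_O<\infty$. Then the two fits $\|J^*R\|^2$ would be noncentral chi-squared up to $o_p(T)$, by Lemma A.4. Subtracting their degrees of freedom would give a consistent test whenever $a_I+a_O>c^2$.

### 4.3 Continuous Trading

With continuous trading the slack in Theorem 4.1 disappears. Let $Y_s$, $0\le s\le T$, be the cumulative factor-neutral returns in orthonormal coordinates. Under $\mathbb P^\alpha$, the process $Y_s-\int_0^s\alpha_u\,du$ is a standard Brownian motion. Here $\alpha$ is a predictable function of $Y$ with $\int_0^T\|\alpha_s\|^2ds$ bounded.

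**Theorem 4.5 (Exact Correspondence).** *Let $A$ be any event determined by $Y$, with $p=\mathbb P^0(A)\in(0,1)$. There is a predictable $w$ with $\int_0^T\|w_s\|^2ds=1$ such that*
$$
A=\Big\{\int_0^Tw_s^\top dY_s>z_p\Big\}
$$
*almost surely under every $\mathbb P^\alpha$. Moreover,*
$$
\max\Big\{\mathbb P^\alpha(A):\int_0^T\|\alpha_s\|^2ds\le c^2T\Big\}=\Phi(c\sqrt T-z_p).
$$

Hence a nonrandomized test based on $Y$ has level $\delta$ for the APT bound if and only if its size under exact pricing is at most $\Phi(-z_\delta-c\sqrt T)$. An exact $p$-value $p$ gives the lower confidence limit $(z_p-z_\delta)/\sqrt T$ for $c$, and no larger limit that decreases with $p$ is valid. Harvey and Liu (2015) proposed converting multiplicity-adjusted $p$-values into reduced Sharpe ratios. The theorem gives a model in which a conversion of this kind is exact.

## 5 Implications for U.S. Stock Data

The panel of Choi and Yuan has $N=973$ firms, $T=240$ months, $L=37$ and $K=5$. Table 5.1 evaluates the limit (2.6) at $\gamma_I=32/240$ and $\gamma_O=936/240$, for each type of alpha on its own. It is a calibration and uses no return data.

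**Table 5.1.** Annualized Sharpe ratio that can be established, $\sqrt{12\,\psi(a,\gamma)}$.

| True value $\sqrt{12a}$ | 1 | 2 | 3 | 5 |
|---|---|---|---|---|
| Inside alpha ($a=\rho_I^2$) | 0.47 | 1.41 | 2.44 | 4.53 |
| Outside alpha ($a=\lVert\zeta\rVert^2$) | 0.10 | 0.40 | 0.88 | 2.23 |

Most of a large inside alpha can be established. In contrast, a diffuse outside alpha with an annual Sharpe ratio of three is not enough to reject an annual bound of one.

The one-period outside alphas of Choi and Yuan are harder still to establish. If their signs are symmetric and independent over time, they form a martingale difference sequence. They can then be told apart from noise only through assumptions on the noise distribution.

## 6 Concluding Remarks

When pricing errors may respond to past returns, an econometrician can establish no more mispricing than a trader who knows the betas can earn in real time. For given betas the two amounts agree. For latent betas, Theorem 4.4 gives the exact amount in the characteristic-based model.

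Some questions remain open. The strategy in Theorem 4.1 is a finite mixture of Bayes rules, and we do not claim that it can be computed efficiently. Theorem 4.4 takes $K$ as known, and its power statement needs regular factors. Finally, we let alphas respond to past returns but keep the characteristics that drive betas exogenous.

## References

Azoury, K. and Warmuth, M. (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* 43.

Chamberlain, G. and Rothschild, M. (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. *Econometrica* 51.

Chen, Z., Kelly, B. and Malamud, S. (2025). Limits to (machine) learning. arXiv:2512.12735.

Choi, J. and Yuan, M. (2025). Inferential theory for pricing errors with latent factors and firm characteristics. arXiv:2511.03076.

Conrad, J. and Kaul, G. (1998). An anatomy of trading strategies. *Review of Financial Studies* 11.

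Csiszár, I. (1975). I-divergence geometry of probability distributions and minimization problems. *Annals of Probability* 3.

Da, R., Nagel, S. and Xiu, D. (2024). The statistical limit of arbitrage. NBER Working Paper 33070.

Feng, L., Ma, H. and Wang, Z. (2026). Testing alpha in high-dimensional conditional time-varying factor models with dependent observations. arXiv:2604.13772.

Gibbons, M., Ross, S. and Shanken, J. (1989). A test of the efficiency of a given portfolio. *Econometrica* 57.

Gross, L. (1975). Logarithmic Sobolev inequalities. *American Journal of Mathematics* 97.

Hansen, P. R. and Timmermann, A. (2015). Equivalence between out-of-sample forecast comparisons and Wald statistics. *Econometrica* 83.

Harvey, C. and Liu, Y. (2015). Backtesting. *Journal of Portfolio Management* 42.

Kailath, T. (1968). An innovations approach to least-squares estimation, Part I. *IEEE Transactions on Automatic Control* 13.

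Kania, L., Manole, T., Wasserman, L. and Balakrishnan, S. (2025). Testing imprecise hypotheses. Preprint.

Kelly, B., Pruitt, S. and Su, Y. (2019). Characteristics are covariances: A unified model of risk and return. *Journal of Financial Economics* 134.

Kim, S., Korajczyk, R. and Neuhierl, A. (2021). Arbitrage portfolios. *Review of Financial Studies* 34.

Koskela, A., Tobaben, M. and Honkela, A. (2022). Individual privacy accounting with Gaussian differential privacy. arXiv:2209.15596.

Kulldorff, M. (1993). Optimal control of favorable games with a time limit. *SIAM Journal on Control and Optimization* 31.

Liu, A., Yan, G. and Wang, Z. (2026). Adaptive tests of pricing restrictions with observed and latent factors. arXiv:2611.25549.

MacKinlay, A. C. (1995). Multifactor models do not explain deviations from the CAPM. *Journal of Financial Economics* 38.

Martin, I. and Nagel, S. (2022). Market efficiency in the age of big data. *Journal of Financial Economics* 145.

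Pesaran, M. H. and Yamagata, T. (2024). Testing for alpha in linear factor pricing models with a large number of securities. *Journal of Financial Econometrics* 22.

Rakhlin, A. and Sridharan, K. (2017). On equivalence of martingale tail bounds and deterministic regret inequalities. *Conference on Learning Theory*.

Ramdas, A., Ruf, J., Larsson, M. and Koolen, W. (2020). Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.

Reeves, G. and Pfister, H. (2025). Information-theoretic proofs for diffusion sampling. arXiv:2502.02305.

Ross, S. (1976). The arbitrage theory of capital asset pricing. *Journal of Economic Theory* 13.

Sandroni, A. (2003). The reproducible properties of correct forecasts. *International Journal of Game Theory* 32.

Shanken, J. (1982). The arbitrage pricing theory: Is it testable? *Journal of Finance* 37.

Shanken, J. (1992). On the estimation of beta-pricing models. *Review of Financial Studies* 5.

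Smith, A. and Thakurta, A. (2022). Fully adaptive composition for Gaussian differential privacy. arXiv:2210.17520.

Vovk, V. (2001). Competitive on-line statistics. *International Statistical Review* 69.

Zhang, C. (2024). Testing pricing errors of models with latent factors and firm characteristics as covariances. *Management Science* 70.

# APPENDIX

## A Proofs

We regard a predictable process $b=(b_t)$ as a function of the path. We write $\mathbb P^b$ for the law of (2.1) with $\alpha_t=b_t$ and standard Gaussian noise. For a prior $\pi$ on $\theta$ in (2.4), let
$$
\mathbb Q=\int\mathbb P_\theta\,d\pi,\qquad m_t=\mathbb E_{\mathbb Q}[Z_t\theta\mid\mathcal F_{t-1}],\qquad \tilde E_t=R_t-B_tf_t-m_t.
$$
Since $Z_s^\top B_s=0$, the posterior given $\mathcal F_{t-1}$ is proportional to
$$
\exp\Big\{\sum_{s<t}\big(\theta^\top Z_s^\top R_s-\tfrac12\|Z_s\theta\|^2\big)\Big\}\,\pi(d\theta).
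$$
Hence $m_t$ depends only on $X_1,\dots,X_t,R_1,\dots,R_{t-1}$, and $m_t^\top B_t=0$.

For $r>0$, let $\mathcal D_r=\{\sum_t\|m_t\|^2\le r^2\}$. Define recursively $\bar m_t=k_tm_t$, where $k_t$ is the largest number in $[0,1]$ for which $\sum_{s\le t}\|\bar m_s\|^2\le r^2$. We use two facts.

**(F1)** The laws $\mathbb P^m$ and $\mathbb P^{\bar m}$ agree on $\mathcal D_r$, because their densities coincide there.

**(F2)** Suppose that under $\mathbb Q$ the innovations $\tilde E_t$ satisfy the noise condition of $\mathcal H_\sigma$. Then $\mathbb Q$ agrees on $\mathcal D_r$ with a member of $\mathcal H_\sigma(r/\sqrt T)$. To construct it, draw $R_t$ from its conditional law under $\mathbb Q$ as long as $\sum_{s\le t}\|m_s\|^2\le r^2$. After that, use zero alpha and Gaussian noise.

### A.1 Proof of main results

#### A.1.1 Proof of Theorem 4.1

*Step 1: a strategy for a given prior.* Fix $\pi$ and $r>0$, and put $w_t=\bar m_t/r$. The event $\mathcal D_r$ is known at the start of period $T$. On it, replace $w_T$ by a factor-neutral vector that makes $\sum_t\|w_t\|^2=1$. Off $\mathcal D_r$ we have $\sum_t\|\bar m_t\|^2=r^2$, so $w$ is a strategy. Since $k_t\ge k_t^2$,
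$$
G(w)=\frac1r\sum_tk_t\|m_t\|^2+\sum_tw_t^\top\tilde E_t\ \ge\ r+\sum_tw_t^\top\tilde E_t\qquad\text{off }\mathcal D_r.
$$
Therefore the event $A_w=\{\phi\text{ rejects},\ G(w)\le r-x\}$ satisfies
$$
A_w\subset\big(\{\phi\text{ rejects}\}\cap\mathcal D_r\big)\cup\Big\{\sum_tw_t^\top\tilde E_t\le-x\Big\}. \tag{A.1}
$$

*Step 2: part (a) for a given prior.* Let $y=z_\delta-x>0$ and $r=c\sqrt T+y$. The law with pricing errors $(1-y/r)\bar m_t$ belongs to $\mathcal H(c)$. These errors differ from $\bar m_t$ by a total squared norm of at most $y^2$. Lemma A.1 gives
$$
\mathbb P^{\bar m}(\phi\text{ rejects})\le\Phi(-z_\delta+y)=\Phi(-x).
$$
Under $\mathbb P^m$, the sum $\sum_tw_t^\top\tilde E_t$ is standard normal. By (F1) and (A.1),
$$
\mathbb P^m(A_w)\le2\Phi(-x)\le e^{-x^2/2}.
$$
Lemma A.2 then yields
$$
\mathbb Q(A_w)\le\min\{(\rho^2+2\log2)/x^2,\ 2\Phi(-x)+\rho/2\}.
$$

*Step 3: part (b) for a given prior.* Let $r=c\sqrt T$. Under $\mathbb Q$ we have $\tilde E_t=E_t+(Z_t\theta-m_t)$, and the two terms are independent given $\mathcal F_{t-1}$. By Hoeffding's lemma, the second is conditionally sub-Gaussian with variance proxy $\sigma^2-1$. So (F2) applies, and (A.1) with the Chernoff bound gives
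$$
\mathbb Q(A_w)\le\delta+e^{-x^2/(2\sigma^2)}.
$$

*Step 4: one strategy for all $\theta$.* In either part, let $b_0$ be the bound just obtained and $b$ the bound claimed. Then $b_0<b$, and neither $b_0$ nor $r$ depends on $\pi$. Put $\varepsilon=(b-b_0)/2$. Since $\mathrm{KL}(\mathbb P_\theta\|\mathbb P_{\theta'})\le T\|\theta-\theta'\|^2/2$, the compact family has a finite $\varepsilon$-net $\Theta_0$ in total variation.

Strategies may be randomized, so the set of vectors $(\mathbb P_\theta(A_w))_{\theta\in\Theta_0}$ is convex. Suppose it did not meet the open orthant $\{v:\max_\theta v_\theta<b_0+\varepsilon\}$. A separating hyperplane would then give a prior on $\Theta_0$ with $\mathbb Q(A_w)\ge b_0+\varepsilon$ for all $w$. This contradicts Step 2 or Step 3. Hence some strategy has $\mathbb P_\theta(A_w)<b_0+\varepsilon$ on $\Theta_0$, and so $\mathbb P_\theta(A_w)\le b$ on $\Theta$. $\square$

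#### A.1.2 Proof of Corollary 4.2

Given consistent tests, choose levels $\delta\to0$ that bound their sizes, and apply Theorem 4.1(a) with $x=z_\delta/4$. Then $G(w)>c\sqrt T+z_\delta/2$ with probability tending to one, uniformly on $\Theta$. Conversely, given the strategies, use (2.3) with $\delta\to0$ slowly enough. $\square$

#### A.1.3 Proof of Theorem 4.3

We have $\int\mathrm{KL}(\mathbb P_\theta\|\mathbb P^0)\,d\pi=I_\pi+\mathrm{KL}(\mathbb Q\|\mathbb P^0)$. Therefore
$$
c_*^2=\frac2T\min_\pi\mathrm{KL}(\mathbb Q\|\mathbb P^0).
$$
The minimum is attained, by compactness and lower semicontinuity. Let $\mathbb Q$ be a minimizer and put $\ell=\log(d\mathbb Q/d\mathbb P^0)$.

*Existence.* Take $c<c_1<\liminf c_*$. Csiszár (1975, Theorem 2.2) shows that a minimizer $\mathbb Q$ of $\mathrm{KL}(\cdot\|\mathbb P^0)$ over a convex set satisfies
$$
\mathrm{KL}(\mathbb P\|\mathbb P^0)\ge\mathrm{KL}(\mathbb P\|\mathbb Q)+\mathrm{KL}(\mathbb Q\|\mathbb P^0)
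$$
for each $\mathbb P$ in the set. Thus $\mathbb E_\theta\ell\ge c_*^2T/2$ for all $\theta\in\Theta$.

The gradient of $\ell$ in $R$ is the posterior mean of $[Z_1\theta,\dots,Z_T\theta]$, whose Frobenius norm is at most $\rho\sqrt T$. The Gaussian Poincaré inequality gives $\mathrm{Var}_\theta(\ell)\le\rho^2T$. So the test $\{\ell>c_1^2T/2\}$ has power tending to one uniformly.

Under $\mathbb P^0$ this test rejects with probability at most $e^{-c_1^2T/2}$, by Markov's inequality. By Lemma A.1, its size on $\mathcal H(c)$ is at most $\Phi((c-c_1+o(1))\sqrt T)\to0$.

*Nonexistence.* Since $\mathbb E_{\mathbb Q}\log(d\mathbb P^m/d\mathbb P^0)=\frac12\mathbb E_{\mathbb Q}\sum_t\|m_t\|^2$, we have
$$
c_*^2T=2\,\mathrm{KL}(\mathbb Q\|\mathbb P^m)+\mathbb E_{\mathbb Q}\sum_t\|m_t\|^2.
$$
With $r=c\sqrt T$, Markov's inequality gives $\mathbb Q(\mathcal D_r^c)\le c_*^2/c^2$. If the size of $\phi$ tends to zero, (F1) and Lemma A.2 give $\mathbb Q(\{\phi\text{ rejects}\}\cap\mathcal D_r)\to0$. The minimal power is then at most $c_*^2/c^2+o(1)$, which stays below one. $\square$

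#### A.1.4 Proof of Theorem 4.4(a)

We treat the case in which both statistics are used. If one is omitted, delete it throughout.

For unit vectors $u,v$, both $u^\top(\mathcal X^*E)v$ and $u^\top(\mathcal X^+E)v$ are sub-Gaussian with variance proxy $\kappa\sigma^2$. A union bound over $1/4$-nets, with $L=O(T)$, shows that both matrices have norm $O(\sqrt T)$ with probability tending to one.

Write $R=\mathcal XS+\Delta$. Under the null, $S=\sqrt N\,\Gamma[f_1,\dots,f_T]$ and $\Delta_t=\alpha_t+E_t$. Under the alternative, $\Delta_t=\tilde X_th+O_t\zeta+E_t$. In both cases $\|\Delta-E\|_F=O(\sqrt T)$. Also $\|\hat S-S\|\le2\|\mathcal X^+\Delta\|$, because $S$ has rank at most $K$. So for a constant $C_0$, with probability tending to one uniformly,
$$
\|\mathcal X^*\Delta\|\le C_0\sqrt T,\qquad \|\hat S-S\|\le C_0\sqrt T. \tag{A.2}
$$

*Size.* Suppose that (A.2) holds and $\hat S$ passes the screen. Lemma A.4(i), applied at $\hat S$, shows that $S$ is $(C\sqrt{\epsilon_T},\nu/4)$-regular for large $T$. Lemma A.4(ii) then gives $W_I=W_{\lambda_I}(\mathcal U_S)+o(T)$.

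The space $\mathcal U_S$ is nonrandom. Let $w^I$ and $w^O$ be the forecasts of Lemma A.3(i) for $\mathcal U_S$ and $\mathcal U_O$. Both are predictable and orthogonal to $\tilde X_tSe_t$; for $w^I$ this follows from (A.4). They are also orthogonal to each other at each date. With $w=w^I+w^O$, this gives
$$
W_I+W_O\le\sum_t\big(2w_t^\top(\alpha_t+E_t)-\|w_t\|^2\big)+o(T). \tag{A.3}
$$
If the screen fails, (A.3) holds with $w=w^O$.

For any predictable $w$ and $u\in(0,1)$, the variable $\exp\{\sigma^{-2}\sum_t(u\,w_t^\top E_t-u^2\|w_t\|^2/2)\}$ has mean at most one. So with probability at least $1-1/T$,
$$
2\sum_tw_t^\top E_t\le u\sum_t\|w_t\|^2+2\sigma^2u^{-1}\log T.
$$
Moreover $2w_t^\top\alpha_t-(1-u)\|w_t\|^2\le\|\alpha_t\|^2/(1-u)$. For both choices of $w$, the right side of (A.3) is therefore at most $c^2T/(1-u)+o(T)$ with probability tending to one. Choose $u$ with $c^2/(1-u)<\tau$. Then the size tends to zero.

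*Power.* On (A.2), Lemma A.4 shows that $\hat S$ passes the screen for large $T$ and that $W_I=W_{\lambda_I}(\mathcal U_S)+o(T)$. It also shows that $\max_t\|J_t\|\to0$ for $\mathcal U_S$. The same is clear for $\mathcal U_O$.

Neither $W_{\lambda_I}(\mathcal U_S)$ nor $W_O$ changes when $R$ is replaced by $\Delta$. Lemma A.3(ii) gives, uniformly on $\mathcal A$,
$$
\frac{W_I+W_O}T\ge\sum_{j\in\{I,O\}}\Big\{\frac{a_j+\gamma_j}{1+\lambda_j}-\gamma_j\log\Big(1+\frac1{\lambda_j}\Big)\Big\}-o_p(1).
$$
The $j$-th term equals $\psi(a_j,\gamma_j)$ at $\lambda_j=\gamma_j/a_j$. If $\gamma_j=0$, it tends to $a_j$ as $\lambda_j\to0$. So the sum exceeds $\tau$, and the power tends to one. $\square$

#### A.1.5 Proof of Theorem 4.4(b)

Choose $a_j'>a_j$ such that $\sum_j\psi(a_j',\gamma_j)<c^2$ and $\kappa a_I'+a_O'<\bar C^2$. Put $d_I=L-K$ and $d_O=N-L$.

Let $\mathsf U\in\mathbb R^{L\times K}$ and $\mathsf V\in\mathbb R^{T\times K}$ have orthonormal columns. Require that $\mathsf V^\top\mathbf 1=0$ and that the entries of $\mathsf V$ are $O(T^{-1/2})$; discrete cosine vectors will do. Let $S_0=\varsigma\,\mathsf U\mathsf V^\top$ with $\varsigma/T\to\infty$. Then $S_0$ is $(C/\sqrt T,1)$-regular.

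Let $J^I$ and $J^O$ be isometries onto $\mathcal U_{S_0}$ and $\mathcal U_O$, with $J_t^O=O_t/\sqrt T$. By Lemma A.4, $\max_t\|J_t^I\|=O(T^{-1/2})$. Draw independently $\theta_j\sim\mathcal N(0,(Ta_j'/d_j)I_{d_j})$, so that $\|\theta_j\|^2/T\to a_j'$ in probability. Let $\mathbb Q$ be the law of
$$
R=\mathcal XS_0+\alpha+E,\qquad \alpha=J^I\theta_I+J^O\theta_O.
$$

*Step 1: $\mathbb Q$ is nearly a mixture over $\mathcal A$.* The matrix $M=\mathcal X^+J^I\theta_I$ lies in $\mathcal T_{S_0}^+$. So it has an orthogonal decomposition
$$
M=\mathsf UA^\top+D\mathsf V^\top+h\mathbf 1^\top,\qquad \|A\|_F^2+\|D\|_F^2+T\|h\|^2=\|M\|_F^2\le\kappa\|\theta_I\|^2.
$$
Set $\zeta=\theta_O/\sqrt T$ and $S=(\mathsf U+D/\varsigma)(\varsigma\mathsf V+A)^\top$. Then $S$ has rank at most $K$, and
$$
\|S+h\mathbf 1^\top-(S_0+M)\|_F=\|DA^\top\|_F/\varsigma=O_p(T/\varsigma)=o_p(1).
$$

With probability tending to one, $\|S-S_0\|\le C\sqrt T$. Lemma A.4(i) and $\epsilon_T\sqrt T\to\infty$ then show that $S$ is $(\epsilon_T,\nu)$-regular and that $\|\Pi_S-\Pi_{S_0}\|\to0$. Since $\Pi_{S_0}\mathcal X(h\mathbf 1^\top)=J^I\theta_I$, we get $\rho_I^2\to a_I'$ in probability.

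Thus $(S,h,\zeta)$ defines a member of $\mathcal A$ with probability tending to one. Its mean differs from $\mathcal XS_0+\alpha$ by $o_p(1)$ in Frobenius norm. Consequently, the minimal power of any test on $\mathcal A$ is at most $\mathbb Q(\phi\text{ rejects})+o(1)$.

*Step 2: the forecasts obey the bound.* Work in the environment defined by $S_0$. Let $C_t=\mathrm{Cov}(\alpha_t\mid\mathcal F_{t-1})$, which is nonrandom because $\mathbb Q$ is Gaussian. The determinant of a Gaussian covariance matrix is the product of the determinants of the successive conditional covariances. Hence
$$
\sum_t\mathrm{tr}\,C_t\ge\sum_t\log\det(I+C_t)=\log\det(I+\mathrm{Cov}\,\alpha)=\sum_jd_j\log(1+Ta_j'/d_j).
$$
It follows that
$$
\frac1T\mathbb E\sum_t\|m_t\|^2=a_I'+a_O'-\frac1T\sum_t\mathrm{tr}\,C_t\le\sum_j\psi(a_j',\gamma_j)+o(1).
$$

Let $v=\max_t\|\mathrm{Cov}\,\alpha_t\|$. Then $v=O(1/d_I+1/d_O)\to0$. The stacked vector $(m_t)_{t\le T}$ is centered Gaussian, and its covariance has norm at most $\sum_t\|\mathrm{Cov}\,m_t\|\le Tv$. Therefore
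$$
\mathrm{Var}\Big(\sum_t\|m_t\|^2\Big)\le2Tv\,\mathbb E\sum_t\|m_t\|^2=o(T^2).
$$
So $\mathbb Q(\mathcal D_r)\to1$ for $r=c\sqrt T$.

*Step 3: conclusion.* For a large constant $C$, the errors have the form $\alpha_t=Z_t\theta$ with $Z_t=\sqrt T\,[J_t^I,J_t^O]/C$ and $\theta=C(\theta_I,\theta_O)/\sqrt T$. Here $\|Z_t\|\le1$, $Z_t^\top B_t=0$ and $\mathbb E\|\theta\|^2=O(1)$. If the size on $\mathcal H(c)$ tends to zero, then (F1), Lemma A.2 and Step 2 give $\mathbb Q(\phi\text{ rejects})\to0$.

Now let $\sigma>1$. Under $\mathbb Q$ we have $\tilde E_t\mid\mathcal F_{t-1}\sim\mathcal N(0,I+C_t)$, and $\|C_t\|\le v\le\sigma^2-1$ for large $T$. By (F2) and Step 2, $\mathbb Q(\phi\text{ rejects})$ is at most the size on $\mathcal H_\sigma(c)$ plus $o(1)$. Step 1 completes the proof of both claims. $\square$

#### A.1.6 Proof of Theorem 4.5

We use the $\Phi^{-1}$ transform familiar from goal-reaching problems (Kulldorff, 1993). Work under $\mathbb P^0$. By martingale representation,
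$$
M_s=\mathbb P^0(A\mid Y_u,\ u\le s)=p+\int_0^sH_u^\top dY_u.
$$
Let $\tau_0\le T$ be the first time at which $M$ reaches $\{0,1\}$. Then $M_{\tau_0}=1_A$. For $s<\tau_0$ put
$$
\xi_s=\Phi^{-1}(M_s),\qquad b_s=H_s/\Phi'(\xi_s),\qquad q_s=\int_0^s\|b_u\|^2du.
$$
Itô's formula gives $d\xi_s=b_s^\top dY_s+\frac12\xi_s\,dq_s$. Let $w_s=e^{-q_s/2}b_s$ for $s<\tau_0$, and $w_s=0$ afterwards. Then, for $s<\tau_0$,
$$
e^{-q_s/2}\xi_s=-z_p+\int_0^sw_u^\top dY_u,\qquad \int_0^s\|w_u\|^2du=1-e^{-q_s}.
$$

The stochastic integral has bounded quadratic variation, so it has a finite limit as $s\uparrow\tau_0$. Meanwhile $\xi_s\to+\infty$ on $A$ and $\xi_s\to-\infty$ off $A$. This forces $q_s\to\infty$, so $\int_0^T\|w_s\|^2ds=1$.

Hence $G=\int_0^Tw_s^\top dY_s$ is standard normal. Also $G\ge z_p$ on $A$ and $G\le z_p$ off $A$. Thus $A=\{G>z_p\}$ almost surely. By Girsanov's theorem the same holds under every $\mathbb P^\alpha$.

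For $\alpha=c\sqrt T\,w$ we have $G\sim\mathcal N(c\sqrt T,1)$, so $\mathbb P^\alpha(A)=\Phi(c\sqrt T-z_p)$. Lemma A.1 shows that this is the maximum. $\square$

### A.2 Auxiliary lemmas

The first lemma is the Gaussian case of fully adaptive composition in differential privacy (Smith and Thakurta, 2022; Koskela et al., 2022).

**Lemma A.1.** *If $\sum_t\|b_t-b_t'\|^2\le y^2$ on every path, then for every event $A$,*
$$
\mathbb P^b(A)\le\Phi\big(\Phi^{-1}(\mathbb P^{b'}(A))+y\big).
$$
*The same holds in continuous time.*

**Proof.** Append one more Gaussian observation of unit variance, whose means under the two laws differ by $(y^2-\sum_t\|b_t-b_t'\|^2)^{1/2}$. We may then assume that the sum equals $y^2$. The likelihood ratio is $\exp(\xi-y^2/2)$, where $\xi$ is the martingale transform of the $\mathbb P^{b'}$-noise by $b-b'$. Under $\mathbb P^{b'}$, the variable $\exp(s\xi-s^2y^2/2)$ has mean one for all $s$. So $\xi\sim\mathcal N(0,y^2)$, and the Neyman–Pearson lemma gives the claim. In continuous time the likelihood ratio has the same form, by Girsanov's theorem. $\square$

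For $Z_t=I$, the entropy bound in the next lemma is in Reeves and Pfister (2025, Theorem 1).

**Lemma A.2.** *Let $Z_t$ be as in (2.4), and let $\pi$ be any prior, not necessarily of compact support, with $\int\|\theta\|^2d\pi\le\rho^2$. Then $\mathrm{KL}(\mathbb Q\|\mathbb P^m)\le\rho^2/2$. For every event $A$,*
$$
\mathbb Q(A)\le\mathbb P^m(A)+\frac\rho2,\qquad \mathbb Q(A)\le\frac{\rho^2/2+\log2}{\log(1/\mathbb P^m(A))}.
$$

**Proof.** Let $\hat\theta_t=\mathbb E_{\mathbb Q}[\theta\mid\mathcal F_t]$ and $v=Z_t(\theta-\hat\theta_{t-1})$. Given $\mathcal F_{t-1}$, the vector $\tilde E_t$ is standard normal under $\mathbb P^m$. Under $\mathbb Q$, its density relative to the standard normal law is
$$
F(y)=\mathbb E_{\mathbb Q}\big[\exp(v^\top y-\|v\|^2/2)\mid\mathcal F_{t-1}\big].
$$
By Bayes' rule, $\nabla\log F(\tilde E_t)=Z_t(\hat\theta_t-\hat\theta_{t-1})$.

The logarithmic Sobolev inequality (Gross, 1975) states that $\int F\log F\le\frac12\int\|\nabla\log F\|^2F$ for a density $F$ relative to the standard Gaussian measure. By the chain rule and the orthogonality of martingale increments,
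$$
\mathrm{KL}(\mathbb Q\|\mathbb P^m)\le\frac12\sum_t\mathbb E\|\hat\theta_t-\hat\theta_{t-1}\|^2\le\frac12\mathbb E\|\theta\|^2.
$$
The first bound on $\mathbb Q(A)$ is Pinsker's inequality. The second follows from data processing, which gives $\mathrm{KL}(\mathbb Q\|\mathbb P^m)\ge\mathbb Q(A)\log(1/\mathbb P^m(A))-\log2$. $\square$

Part (i) of the next lemma is the regret inequality of Vovk (2001) and Azoury and Warmuth (2001).

**Lemma A.3.** *Let $J$ be a nonrandom isometry onto $\mathcal U$, and let $\lambda>0$ be fixed.*

*(i) With $w_t=J_t\Lambda_t^{-1}\sum_{s<t}J_s^\top R_s$, we have $W_\lambda(\mathcal U)\le\sum_t(2w_t^\top R_t-\|w_t\|^2)$.*

*(ii) Let $R=\mu+E$, with $E$ standard Gaussian and $\mu$ nonrandom. If $\|\mu\|_F^2=O(T)$, $\max_t\|J_t\|\to0$ and $d/T\to\gamma<\infty$, then*
$$
\frac{W_\lambda(\mathcal U)}T\ge\frac{\|J^*\mu\|^2/T+\gamma}{1+\lambda}-\gamma\log\Big(1+\frac1\lambda\Big)-o_p(1).
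$$

**Proof.** (i) Let $b_t=\sum_{s\le t}J_s^\top R_s$ and $A_t=J_t^\top J_t$. We have
$$
\Lambda_{t-1}^{-1}-\Lambda_t^{-1}=\Lambda_t^{-1}(A_t+A_t\Lambda_{t-1}^{-1}A_t)\Lambda_t^{-1}\succeq\Lambda_t^{-1}A_t\Lambda_t^{-1}.
$$
Expanding $b_t=b_{t-1}+J_t^\top R_t$ therefore gives
$$
b_t^\top\Lambda_t^{-1}b_t-b_{t-1}^\top\Lambda_{t-1}^{-1}b_{t-1}\le2w_t^\top R_t-\|w_t\|^2+R_t^\top J_t\Lambda_t^{-1}J_t^\top R_t.
$$
Sum over $t$ and use $\Lambda_T=(1+\lambda)I$.

(ii) The variable $\|J^*R\|^2$ is noncentral chi-squared, with mean $\|J^*\mu\|^2+d$ and variance $O(T)$.

The square root of the penalty in (3.1) is a seminorm of $R$. Its value at $\mu$ is at most $\lambda^{-1/2}\max_t\|J_t\|\,\|\mu\|_F=o(\sqrt T)$. At $E$, the penalty has mean
$$
\sum_t\mathrm{tr}(I-\Lambda_t^{-1}\Lambda_{t-1})\le\sum_t\log\frac{\det\Lambda_t}{\det\Lambda_{t-1}}=d\log(1+1/\lambda).
$$
Its variance is at most twice its mean, because $\|J_t\Lambda_t^{-1}J_t^\top\|\le1$. Chebyshev's inequality finishes the proof. $\square$

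### A.3 Technical lemma

**Lemma A.4.** *Let the eigenvalues of every $\tilde X_t^\top\tilde X_t$ lie in $[1/\kappa,\kappa]$. Let $S$ be $(\epsilon,\nu)$-regular. Let $S'$ have rank at most $K$ and satisfy $\|S'-S\|\le C_0\sqrt T$. There is a constant $C$, depending only on $K,\kappa,\nu,C_0,\lambda$, such that the following hold whenever $\epsilon\le1/C$.*

*(i) $S'$ is $(C\epsilon,\nu-C\epsilon)$-regular and $\|\Pi_{S'}-\Pi_S\|\le C\epsilon$. Any isometry $J$ onto $\mathcal U_S$ satisfies $\max_t\|J_t\|\le C\epsilon$.*

*(ii) Suppose $R=\mathcal XS+\Delta$ with $\|\mathcal X^*\Delta\|\le C_0\sqrt T$. Then each of the two terms of (3.1) changes by at most $C\epsilon T$ when $\mathcal U_S$ is replaced by $\mathcal U_{S'}$.*

**Proof.** Primes denote the objects attached to $S'$, and $C$ may change from line to line.

(i) Weyl's inequality gives $s_K(S')\ge\sqrt T(1/\epsilon-C_0)$, so $S'$ has rank $K$. Since $P_{U'}^\perp S=P_{U'}^\perp(S-S')$,
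$$
\|P_{U'}-P_U\|=\|P_{U'}^\perp P_U\|\le\|P_{U'}^\perp S\|/s_K(S)\le C_0\epsilon.
$$
The same bound holds for the row spaces. This proves the regularity of $S'$.

We have $P_{V^+}=P_V+vv^\top$, where $v=P_V^\perp\mathbf 1/\|P_V^\perp\mathbf 1\|$. Hence $\|P_{V'^+}-P_{V^+}\|\le C\epsilon$. The projection on $\mathcal T_S$ is $M\mapsto M-P_U^\perp MP_V^\perp$, and similarly for $\mathcal T_S^+$. Both therefore move by at most $C\epsilon$.

If an injective linear map $A$ has singular values in $[\kappa^{-1/2},\kappa^{1/2}]$, then for any subspaces $\mathcal V,\mathcal V'$,
$$
\|P_{A\mathcal V}-P_{A\mathcal V'}\|\le\kappa\|P_{\mathcal V}-P_{\mathcal V'}\|.
$$
Indeed, every unit vector in one image lies within this distance of the other image. Taking $A=\mathcal X$ gives $\|\Pi_{S'}-\Pi_S\|\le C\epsilon$. Taking $A=\tilde X_t$ gives $\|P_{X_tU'}-P_{X_tU}\|\le C\epsilon$.

The space $\mathcal T_S$ contains all matrices with columns in $U$. So the $t$-th column of any element of $\mathcal U_S$ is orthogonal to $X_tU$. Also $P_U^\perp M=P_U^\perp MP_{V^+}$ for $M\in\mathcal T_S^+$. Together these facts give
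$$
J_t\theta=P_{X_tU}^\perp\,\tilde X_t\,(\mathcal X^+J\theta)\,P_{V^+}e_t. \tag{A.4}
$$
Thus $\|J_t\|\le\kappa\|P_{V^+}e_t\|$ and $\sum_t\|J_t\|^2\le\kappa^2(K+1)$.

Finally, $|v_t|\le(1+\sqrt T\epsilon)/\sqrt{\nu T}$. We also have $\epsilon\ge T^{-1/2}$, because $\sum_t\|P_Ve_t\|^2=K$. So $\max_t\|J_t\|\le C\epsilon$.

(ii) The map $J'=\Pi_{S'}J(J^*\Pi_{S'}J)^{-1/2}$ is an isometry onto $\mathcal U_{S'}$, and $\|J'-J\|\le C\epsilon$. By (A.4),
$$
\|J_t'-J_t\|\le C\epsilon\|P_{V^+}e_t\|+\kappa\|(P_{V'^+}-P_{V^+})e_t\|.
$$
The projections here have rank $K+1$, so $\sum_t\|J_t'-J_t\|^2\le C\epsilon^2$. In particular, $\max_t\|J_t'\|\le C\epsilon$.

*The fit.* Matrices in $\mathcal T_S^++\mathcal T_{S'}^+$ have rank at most $4K+2$. For such a matrix $M$,
$$
|\langle\mathcal XM,\Delta\rangle|\le\sqrt{4K+2}\,\|M\|_F\,\|\mathcal X^*\Delta\|\le C\sqrt T\,\|\mathcal XM\|_F.
$$
Hence $\|J^*\Delta\|\le C\sqrt T$ and $\|(J'-J)^*\Delta\|\le C\epsilon\sqrt T$.

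Next, $J^*\mathcal XS=0$ and $J'^*\mathcal XS=J'^*\mathcal X(P_{U'}^\perp SP_{V'}^\perp)$. Moreover,
$$
\|P_{U'}^\perp SP_{V'}^\perp\|_F\le\sqrt K\,\|P_{U'}^\perp S\|\,\|P_VP_{V'}^\perp\|\le C\epsilon\sqrt T.
$$
So $\|J^*R\|\le C\sqrt T$ and $\|J'^*R-J^*R\|\le C\epsilon\sqrt T$. The squared norms therefore differ by at most $C\epsilon T$.

*The penalty.* Let $q_t=J_t^\top R_t$ and $q_t'=J_t'^\top R_t$. By (A.4),
$$
q_t=J_t^\top P_{X_t}\Delta_t,\qquad q_t'=J_t'^\top P_{X_t}\Delta_t+J_t'^\top\tilde X_t(S-S')e_t.
$$
We have $\|P_{X_t}\Delta_t\|\le\sqrt\kappa\,\|\mathcal X^*\Delta\|\le C\sqrt T$ and $\|S-S'\|_F^2\le2KC_0^2T$. Therefore
$$
\sum_t\|q_t\|^2\le CT,\qquad \sum_t\|q_t'-q_t\|^2\le C\epsilon^2T.
$$
The matrices $\Lambda_t^{-1}$ and $\Lambda_t'^{-1}$ have norm at most $1/\lambda$, and they differ by at most $2\|J'-J\|/\lambda^2$. By the Cauchy–Schwarz inequality, $\sum_tq_t^\top\Lambda_t^{-1}q_t$ and its primed version differ by at most $C\epsilon T$. $\square$
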